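\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sm}{\smallsetminus}

\title[Non-negative parts of flag varieties]{Non-negative parts of flag varieties for $\Theta$-positive structures: topology and stratification}
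\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A positive structure on a simple real Lie group, in the sense of Guichard and Wienhard, singles out a non-negative part in each flag variety of the group. We determine its homeomorphism type in all cases: it is the disc bundle of an explicit vector bundle over a flag variety of the Levi subgroup. We find exactly when it is a product. The answer is read off the Dynkin diagram, except for $\R\PP^7$ and $\R\PP^{15}$. We then stratify every non-negative part by Richardson varieties, parametrize the strata, and prove that their closure relations are those of total positivity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lusztig's total positivity \cite{Lus} defines a non-negative part in every flag variety of a split real Lie group. This set is a closed ball \cite{GKL19}. Richardson varieties cut it into cells \cite{Rie99}, whose parametrizations \cite{MR} and closure relations \cite{Rie06} are known.

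Guichard and Wienhard \cite{GW1} extended total positivity to positivity relative to a subset $\Theta$ of the set $\Delta$ of simple restricted roots. In \cite{GW2} they define a positive part $\F_{\Theta'}^{>0}$ and a non-negative part $\F_{\Theta'}^{\geq0}$ in the flag variety $\F_{\Theta'}=G/P_{\Theta'}$, for every $\Theta'\subset\Delta$. They prove \cite[Theorem~1.7]{GW2} that $\F_{\Theta'}^{\geq0}$ is a closed ball when $\Theta'\subset\Theta$, and a fibre bundle over a closed ball when $\Theta'\supset\Theta$. The topology for other $\Theta'$ is left open there, and so is the finer combinatorial structure. Cell decompositions are asked for in \cite{Wie}, and for the Lagrangian Grassmannian in \cite{Xie}.

In this article we treat all $\Theta'$. Everything decomposes along the simple factors, so throughout $G$ is a connected simple adjoint group with a positive structure relative to $\Theta$. The notation is recalled in Section~\ref{sec:prelim}.

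\subsection*{The homeomorphism type}
Let $p_{\Theta'}$ be the base point of $\F_{\Theta'}$ and let $K_\Theta$ be the maximal compact subgroup of the connected Levi subgroup $L_\Theta^\circ$. Set
\begin{gather*}
K'=K_\Theta\cap P_{\Theta'},\qquad Z=L_\Theta^\circ\cdot p_{\Theta'}=K_\Theta/K',\\
\nu=K_\Theta\times_{K'}\bigl(\uu_\Theta^\opp\cap\uu_{\Theta'}^\opp\bigr).
\end{gather*}
Thus $Z$ is a flag variety of the Levi subgroup, and $\nu$ is its normal bundle in $\F_{\Theta'}$.

\begin{theorem}\label{thm:disc}
For every $\Theta'\subset\Delta$ there is a homeomorphism from $\F_{\Theta'}^{\geq0}$ onto the closed unit disc bundle of $\nu$ which maps $\F_{\Theta'}^{>0}$ onto the open unit disc bundle. In particular $\F_{\Theta'}^{\geq0}$ is a compact manifold with boundary, and it is a ball if and only if $\Theta'\subset\Theta$.
\end{theorem}

In both cases covered by \cite{GW2}, the non-negative part is the product of $Z$ with a ball. This fails in general, and we can say exactly when. If $\Theta\neq\Delta$, the Dynkin diagram has a unique double edge. It joins a root $\alpha\in\Theta$ to a root $\beta\notin\Theta$.

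\begin{theorem}\label{thm:twist}
Suppose that $\Theta'\not\subset\Theta$. The following are equivalent.
\begin{enumerate}
\item The vector bundle $\nu$ is trivial.
\item $\F_{\Theta'}^{\geq0}$ is homeomorphic to the product of $Z$ and a closed ball.
\item $\F_{\Theta'}^{>0}$ is homeomorphic to the product of some closed manifold and a Euclidean space.
\item Either $\Theta'$ contains $\alpha$ or $\beta$, or else $\g=\mathfrak{sp}_{2n}(\R)$ with $n\in\{4,8\}$ and $\F_{\Theta'}$ is the projective space $\R\PP^{2n-1}$.
\end{enumerate}
\end{theorem}

So for the orthogonal groups the non-negative part is always a product. For each group of the exceptional family there are exactly two flag varieties in which it is not.

The proof of Theorem~\ref{thm:disc} uses the flow of the $\Theta$-principal $\mathfrak{sl}_2$ from \cite{GW2}, now with an attracting manifold in place of an attracting point. Contracting flows were brought into the subject by Galashin, Karp and Lam \cite{GKL19}, and were applied to the Lagrangian Grassmannian by Xie \cite{Xie}. At the level of homotopy type, invariant sets of semigroups in flag varieties were studied earlier by San Martin and Santana \cite{SS,San}.

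\subsection*{The Richardson stratification}
For $v,w$ in the Weyl group $W$, let $R_{v,w}\subset\F_\Delta$ be the intersection of the Schubert cell of $w$ with the opposite Schubert cell of $v$. Let $d(w)$ be the dimension of the Schubert cell of $w$. Denote by $\pi_{\Theta'}\colon\F_\Delta\to\F_{\Theta'}$ the projection, and by $W^{\Theta'}$ the set of minimal representatives of $W/W_{\Delta\sm\Theta'}$. For $w\in W^{\Theta'}$ and $v\leq w$ in the Bruhat order, set
\[S_{v,w}=\F_{\Theta'}^{\geq0}\cap\pi_{\Theta'}(R_{v,w}).\]

\begin{theorem}\label{thm:strat}
Let $\Theta'\subset\Delta$ be arbitrary.
\begin{enumerate}
\item $\F_{\Theta'}^{\geq0}$ is the disjoint union of the $S_{v,w}$. Each $S_{v,w}$ is a non-empty union of connected components of $\pi_{\Theta'}(R_{v,w})$, hence a manifold of dimension $d(w)-d(v)$. It is connected if $G$ is not split or if $\Theta=\Delta$.
\item The closure of $S_{v,w}$ is the union of those $S_{v',w'}$ for which there is $z\in W_{\Delta\sm\Theta'}$ with $v\leq v'z$ and $w'z\leq w$.
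\end{enumerate}
\end{theorem}

The criterion in (2) does not involve $\Theta$. The poset of strata is therefore Rietsch's poset for the split group with the same root system. Theorem~\ref{thm:param} below parametrizes all the strata, and has the following consequences.

\begin{corollary}\label{cor:cells}
\leavevmode
\begin{enumerate}
\item Each $S_{v,w}$, hence each $\F_{\Theta'}^{\geq0}$, has an explicit finite partition into cells.
\item The non-negative semigroup $U_\Theta^{\opp\geq0}$ is the disjoint union of the sets $U_\Theta^{\opp\geq0}\cap P_\Delta\dot wP_\Theta$, for $w\in W^\Theta$. Each is a cell of dimension $d(w)$, and its closure is the union of the cells indexed by $w'\leq w$.
\end{enumerate}
\end{corollary}

For $\Theta=\Delta$ these are the results of \cite{Lus,Rie99,MR,Rie06}. For $\Theta\neq\Delta$, the closest earlier work is Xie's \cite{Xie}, which decomposes the non-negative Lagrangian Grassmannian into Levi orbits and proves Corollary~\ref{cor:cells}(2) for the symplectic group. The unipotent semigroup of $\mathrm{SO}(3,q)$ is parametrized in \cite{GW1}.

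Our proofs adapt three ideas from the split case: translating into the open cell by small non-negative elements \cite{Rie99}, Deodhar's galleries \cite{Deo,MR}, and the compatibility of positivity with the Kazhdan--Lusztig product charts \cite{GKL22,BH}. From the theory of positivity we need only the three properties of diamonds listed in Section~\ref{sec:diamonds}.

\begin{remark}
When $\Theta\neq\Delta$ the strata need not be cells, and the regularity theorem of \cite{GKL22} does not extend to them. In $\F_\Delta$, the closure of $S_{e,s_\beta}$ is a sphere, and $S_{e,s_\beta}$ is that sphere minus two points. We do not claim that the partition in Corollary~\ref{cor:cells}(1) is a CW decomposition.
\end{remark}

\section{Preliminaries and background}\label{sec:prelim}

\subsection{Notation}
We follow \cite{GW2}. Let $\tau$ be a Cartan involution of $\g$, let $\mathfrak a$ be a Cartan subspace, $A=\exp\mathfrak a$, and let $\Sigma\supset\Delta$ be the restricted roots. For $\Xi\subset\Delta$, the Lie algebra $\uu_\Xi$ (resp.\ $\uu_\Xi^\opp$) is the sum of the $\g_\gamma$ (resp.\ $\g_{-\gamma}$) over the positive roots $\gamma$ whose support meets $\Xi$. The corresponding parabolic subgroups are $P_\Xi=L_\Xi U_\Xi$ and $P_\Xi^\opp=L_\Xi U_\Xi^\opp$. The subgroup of $W$ generated by the $s_\gamma$, $\gamma\in\Xi$, is $W_\Xi$. The longest element of $W$ is $w_0$, and $\ell$ is the length function. We abbreviate
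\[J=\Delta\sm\Theta,\quad B=P_\Delta,\quad B^-=P_\Delta^\opp,\quad \F=\F_\Delta,\quad b=p_\Delta,\]
and write $U^+$, $U^-$ for the unipotent radicals of $B$, $B^-$.

\subsection{Positive structures}
For $\gamma\in\Theta$, let $\uu_{\pm\gamma}$ be the $L_\Theta$-module generated by $\g_{\pm\gamma}$. The positive structure consists of acute $L_\Theta^\circ$-invariant closed convex cones $c_\gamma\subset\uu_\gamma$ and $c_\gamma^\opp=-\tau(c_\gamma)\subset\uu_{-\gamma}$. Their exponentials generate semigroups $U_\Theta^{\geq0}$ and $U_\Theta^{\opp\geq0}$, with interiors $U_\Theta^{>0}$ and $U_\Theta^{\opp>0}$. Together with $L_\Theta^\circ$, these generate the semigroup $G_\Theta^{\geq0}$.

By the classification \cite[Theorem~1.1]{GW1}, either $G$ is split and $\Theta=\Delta$, or $\Sigma$ has type $B_n$, $C_n$ or $F_4$ and $\Theta$ is the set of long simple roots. In the second case the long roots have multiplicity $1$. The short roots have a common multiplicity $m$, which equals $1$ exactly when $G$ is split. The set $J$ is a chain $\beta_1=\beta,\beta_2,\dots,\beta_r$. If $r\geq2$, the non-compact simple factor of $\mathfrak l_\Theta$ is $\mathfrak{sl}_{r+1}(\K)$, where $\K$ is the normed division algebra of dimension $m$. For the octonions, $r=2$ and this means $\mathfrak e_{6(-26)}$.

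In all cases $\Sigma$ is reduced, and for $\gamma\in\Theta$ the line $\g_\gamma$ meets $c_\gamma$ in a half-line. For every $\gamma\in\Delta$, choose $X_\gamma\in\g_\gamma$ such that $X_\gamma$ and $Y_\gamma=-\tau X_\gamma$ are part of an $\mathfrak{sl}_2$-triple, with $X_\gamma\in c_\gamma$ if $\gamma\in\Theta$. Set
\[x_\gamma(t)=\exp(tX_\gamma),\quad y_\gamma(t)=\exp(tY_\gamma),\quad \dot s_\gamma=x_\gamma(-1)y_\gamma(1)x_\gamma(-1).\]
Then $x_\gamma(t)$ and $y_\gamma(t)$ lie in $G_\Theta^{\geq0}$ for $t\geq0$. The $X_\gamma$ and $Y_\gamma$ satisfy the Serre relations, so the $\dot s_\gamma$ satisfy the braid relations \cite{Tits}. Reduced words thus define a lift $\dot w$ of each $w\in W$.

\subsection{Diamonds}\label{sec:diamonds}
Let $p,p'\in\F_\Theta$ be the points fixed by $P_\Theta$ and $P_\Theta^\opp$. Let $H\in\mathfrak a$ satisfy $\gamma(H)=2$ for $\gamma\in\Theta$ and $\gamma(H)=0$ for $\gamma\in J$, and put $a_t=\exp(tH)$. We use the following facts.

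\begin{itemize}
\item[(D1)] The diamond $D=U_\Theta^{>0}\cdot p'$ equals $U_\Theta^{\opp>0}\cdot p$. It is a connected component of the set of flags transverse to both $p$ and $p'$ \cite[Theorem~1.5 and Proposition~13.1]{GW1}.
\item[(D2)] The semigroup $U_\Theta^{>0}$ is normalized by $L_\Theta^\circ$, its closure is $U_\Theta^{\geq0}$, and $U_\Theta^{\geq0}U_\Theta^{>0}\subset U_\Theta^{>0}$. The same holds for the opposite semigroups \cite[Theorem~1.4]{GW1}. Hence $G_\Theta^{\geq0}\cdot D\subset D$.
\item[(D3)] There is $\kappa\in G$ such that $D_1=\kappa^{-1}D$ satisfies
\[p\in D_1,\qquad \overline{D_1}\subset U_\Theta^\opp\cdot p,\qquad a_t\overline{D_1}\subset D_1\quad(t>0).\]
\end{itemize}
Property (D3) restates the nestedness of diamonds used in \cite[Section~5.4]{GW2}. If $(E,F,H)$ is the $\Theta$-principal triple, one takes $\kappa$ in its three-dimensional subgroup with $\Ad(\kappa)H=E+F$.

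Following \cite[Theorem~1.7]{GW2}, the positive and non-negative parts are
\[\F_{\Theta'}^{>0}=\pi_{\Theta'}\bigl(\pi_\Theta^{-1}(D)\bigr),\qquad \F_{\Theta'}^{\geq0}=\pi_{\Theta'}\bigl(\pi_\Theta^{-1}(\overline D)\bigr).\]
The first is open and the second is its closure. Both are preserved by $G_\Theta^{\geq0}$. Points of $\F_{\Theta'}^{\geq0}$ are called non-negative.

\subsection{Bruhat cells, panels and galleries}
Put $C_w=B\dot w\cdot b$ and $C^v=B^-\dot v\cdot b$. Orbits of $B$ and $B^-$ meet transversally, so $R_{v,w}=C^v\cap C_w$ is a manifold of dimension $d(w)-d(v)$, or is empty. The closure of $C_w$ is the union of the $C_{w'}$ with $w'\leq w$. The closure of $C^v$ is the union of the $C^{v'}$ with $v'\geq v$.

Let $\gamma\in\Delta$ and $s=s_\gamma$. A \emph{$\gamma$-panel} is a fibre of $\F\to\F_{\Delta\sm\{\gamma\}}$. It is a sphere of dimension $\dim\g_\gamma$, and the one through $gb$ is
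\begin{equation}\label{eq:panel}
\Phi=\{gb\}\sqcup g\exp(\g_\gamma)\dot s^{-1}b=\{g\dot sb\}\sqcup g\exp(\g_{-\gamma})b.
\end{equation}
Each $\gamma$-panel $\Phi$ has two distinguished points $\Phi_+$ and $\Phi_-$, which may coincide. They are characterized by the existence of $w<ws$ and $v<vs$ with
\begin{equation}\label{eq:gates}
\Phi_+\in C_w,\quad \Phi\sm\{\Phi_+\}\subset C_{ws},\qquad \Phi_-\in C^{vs},\quad \Phi\sm\{\Phi_-\}\subset C^{v}.
\end{equation}

Let $w=s_1\cdots s_l$ be a reduced word, with $s_k=s_{\gamma_k}$. Every $x\in C_w$ has a unique \emph{gallery} $b=x_0,x_1,\dots,x_l=x$ such that $x_k\in C_{s_1\cdots s_k}$ and $x_{k-1},x_k$ lie in a common $\gamma_k$-panel $\Phi_k$. It depends smoothly on $x$, and $x_{k-1}=(\Phi_k)_+$.

Finally, let $\T$ and $\T'$ be the sets of $x\in\F$ such that $\pi_\Theta(x)$ is transverse to $p$ and to $p'$ respectively. Then
\[\T=\bigcup_{w\in w_0W_J}C_w,\qquad \T'=\bigcup_{v\in W_J}C^v.\]
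The fibres of $\pi_\Theta$ are connected, so by (D1) the set $\F^{>0}$ is a component of $\T\cap\T'$. We will use this in the following form.
\begin{itemize}
\item[$(*)$] A connected subset of $\T\cap\T'$ that meets $\F^{\geq0}$ is contained in $\F^{>0}$.
\end{itemize}
By (D1), replacing $\Delta$ by $-\Delta$ and $c_\gamma$ by $c_\gamma^\opp$ does not change $\F^{\geq0}$. It exchanges $B$ with $B^-$, $\T$ with $\T'$, and $\Phi_+$ with $\Phi_-$. This is what we mean below by ``symmetry''.

\section{The non-negative part is a disc bundle}

Put $\mathfrak n=\uu_\Theta^\opp\cap\uu_{\Theta'}^\opp$. The group $K'$ lies in $L_{\Theta'}$, so it preserves $\mathfrak n$. We give $\nu$ the Euclidean structure coming from the Killing form and $\tau$, and we identify $Z$ with the zero section.

\begin{lemma}\label{lem:tube}
The map $[k,X]\mapsto k\exp(X)\cdot p_{\Theta'}$ is a diffeomorphism from $\nu$ onto $\Omega=\pi_{\Theta'}(\pi_\Theta^{-1}(U_\Theta^\opp\cdot p))$. In these coordinates, $a_t$ acts by $[k,X]\mapsto[k,\Ad(a_t)X]$.
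\end{lemma}

\begin{proof}
Since $\pi_\Theta^{-1}(p)=L_\Theta^\circ\cdot b$, the set $\Omega$ is the orbit of $p_{\Theta'}$ under $U_\Theta^\opp\rtimes L_\Theta^\circ$. Suppose that $uh$ fixes $p_{\Theta'}$, with $u\in U_\Theta^\opp$ and $h\in L_\Theta^\circ$. Conjugating by $a_t$ and letting $t\to+\infty$ shows that $h$ fixes $p_{\Theta'}$, and then so does $u$. Hence $uh\cdot p_{\Theta'}\mapsto h\cdot p_{\Theta'}$ is a well-defined $K_\Theta$-equivariant fibration $\Omega\to Z$.

Its fibre over $p_{\Theta'}$ is $U_\Theta^\opp\cdot p_{\Theta'}$. As $U_\Theta^\opp=\exp(\mathfrak n)\rtimes(U_\Theta^\opp\cap L_{\Theta'})$, this fibre is parametrized $K'$-equivariantly by $X\mapsto\exp(X)\cdot p_{\Theta'}$, $X\in\mathfrak n$. This proves the first assertion. The second holds because $a_t$ commutes with $K_\Theta$ and fixes $p_{\Theta'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
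Let $V=\kappa^{-1}\F_{\Theta'}^{>0}$. By (D3) and Lemma~\ref{lem:tube}, $V$ is an open subset of $\nu$ with compact closure, and
\[Z\subset V,\qquad a_t\overline V\subset V\quad(t>0).\]
The operator $\operatorname{ad}H$ is symmetric and negative definite on $\mathfrak n$. So for $x\in\nu\sm Z$, the norm of $a_tx$ decreases strictly from $\infty$ to $0$. Therefore $\theta(x)=\min\{t\mid a_tx\in\overline V\}$ exists, and
\[a_tx\in\overline V\iff t\geq\theta(x),\qquad a_tx\in V\iff t>\theta(x).\]
These equivalences show that the sets $\{\theta<t\}$ and $\{\theta>t\}$ are open, so $\theta$ is continuous. Clearly $\theta(a_tx)=\theta(x)-t$.

The open unit disc bundle has the same properties as $V$, and gives a function $\theta_1$. The difference $\theta_1-\theta$ is continuous and invariant under the flow. It is bounded, since every orbit in $\nu\sm Z$ meets the compact unit sphere bundle. Hence
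\[\phi(x)=a_{\theta_1(x)-\theta(x)}\,x\]
is a homeomorphism of $\nu\sm Z$ which extends by the identity on $Z$ to a homeomorphism of $\nu$. As $\theta_1\circ\phi=\theta$, it maps $\overline V$ and $V$ onto the closed and open unit disc bundles.

Finally, $Z$ is a point if $\Theta'\subset\Theta$. Otherwise it is a closed manifold of positive dimension, which is not contractible.
\end{proof}

\section{Products and twisted bundles}

In this section we prove Theorem~\ref{thm:twist}. The implications $(1)\Rightarrow(2)\Rightarrow(3)$ follow from Theorem~\ref{thm:disc}. We will work with the bundle
\[\nu^\perp=K_\Theta\times_{K'}\bigl(\uu_\Theta^\opp\cap\mathfrak l_{\Theta'}\bigr).\]
The sum $\nu\oplus\nu^\perp$ is trivial, because $K_\Theta$ acts on $\uu_\Theta^\opp$. Recall also that a stably trivial vector bundle is trivial if its rank exceeds the dimension of the base.

\subsection{The untwisted case}

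\begin{proposition}\label{prop:trivial}
If $\Theta'$ contains $\alpha$ or $\beta$, then $\nu$ is trivial.
\end{proposition}

\begin{proof}
The support of a root is connected. So a root of $\mathfrak l_{\Theta'}$ whose support meets $\Theta$ is supported in $\Theta$. Hence the Lie algebra $\uu_\Theta^\opp\cap\mathfrak l_{\Theta'}$ is generated by the lines $\g_{-\gamma}=\uu_{-\gamma}\cap\mathfrak l_{\Theta'}$, for $\gamma\in\Theta\sm\Theta'$. The compact group $K'$ preserves each of these lines and its intersection with $c_\gamma^\opp$, so it fixes the line pointwise. Thus $\nu^\perp$ is trivial and $\nu$ is stably trivial.

The space $\mathfrak n$ contains $\g_{-\gamma}$ for every positive root $\gamma$ whose support contains $\alpha$ and $\beta$. This includes the long root $\alpha+2\beta$ and all the short positive roots not supported in $J$. In types $B_n$, $C_n$, $F_4$, there are respectively $n-1$, $\binom n2$, $9$ such short roots. The number $N$ of positive roots supported in $J$ is respectively $1$, $\binom n2$, $3$. So $\operatorname{rank}\nu>mN\geq\dim Z$.
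\end{proof}

\subsection{A topological obstruction}
Call a vector bundle $\xi$ \emph{spherically trivial} if the sphere bundle of $\xi\oplus\R^k$ is fibre homotopy trivial for some $k$. This property depends only on the stable class of $\xi$, and it passes to restrictions. It implies that the total Stiefel--Whitney class $\mathrm w(\xi)$ is $1$ and that the total Pontryagin class $\mathrm p(\xi)$ is $1$ modulo $3$. Indeed, these classes are given by Steenrod operations on the Thom class \cite[\S8 and \S19]{MS}.

\begin{lemma}\label{lem:spherical}
Condition \textup{(3)} of Theorem~\ref{thm:twist} implies that $\nu$ is spherically trivial.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:disc}, the total space of $\nu$ is homeomorphic to $M\times\R^k$, with $M$ a closed manifold. As $M$ is homotopy equivalent to $Z$, they have the same dimension, and $k$ is the rank of $\nu$. The second projection is a proper map $f\colon\nu\to\R^k$ which induces an isomorphism $H_c^k(\R^k;\Z)\to H_c^k(\nu;\Z)$.

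By the Thom isomorphism, $\nu$ is then orientable and $f$ pulls a generator back to a Thom class. So $f$ has degree $\pm1$ on every fibre. Compactifying the fibres gives a map from the sphere bundle of $\nu\oplus\R$ to $Z\times S^k$ which is a homotopy equivalence on each fibre. By Dold's theorem it is a fibre homotopy equivalence.
\end{proof}

The next lemma collects classical facts.

\begin{lemma}\label{lem:proj}
Let $d\geq2$. If the tangent bundle of $\K\PP^d$ is spherically trivial, then $\K=\R$ and $d\in\{3,7\}$.
\end{lemma}

\begin{proof}
For $\K=\R$, the tangent bundle is stably $d+1$ times the Hopf line bundle. By Adams \cite{Ada}, it is spherically trivial only if $2^{\varphi}$ divides $d+1$, where $\varphi$ counts the integers in $[1,d]$ congruent to $0,1,2,4$ modulo $8$. This forces $d\in\{3,7\}$.

For the other algebras we use the characteristic classes computed in \cite{BoH}. Let $x$ generate the cohomology ring. Then $\mathrm w=(1+x)^{d+1}$, so $d+1$ is a power of $2$. This excludes the octonionic plane. In the complex case $\mathrm p_1=(d+1)x^2$ is non-zero modulo $3$. In the quaternionic case
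\[\mathrm p=(1+x)^{2d+2}(1+4x)^{-1}\equiv(1+x)^{2d+1}\pmod 3.\]
This equals $1$ only if the largest power of $3$ dividing $2d+1$ exceeds $d$, that is, only if $2d+1$ is a power of $3$. But $2d+1\equiv7\pmod 8$, while powers of $3$ are congruent to $1$ or $3$.
\end{proof}

\subsection{The remaining flag varieties}

\begin{proposition}\label{prop:twisted}
Suppose that $\Theta'\not\subset\Theta$ and $\alpha,\beta\notin\Theta'$. If $\g=\mathfrak{sp}_{2n}(\R)$ with $n\in\{4,8\}$ and $\F_{\Theta'}=\R\PP^{2n-1}$, then $\nu$ is trivial. Otherwise $\nu$ is not spherically trivial.
\end{proposition}

\begin{proof}
Let $d\geq2$ be the smallest index with $\beta_d\in\Theta'$. Then $\Sigma$ has type $C_n$ or $F_4$, and $\alpha,\beta_1,\dots,\beta_d$ span a subsystem of type $C_{d+1}$. Write $\alpha=2e_0$ and $\beta_i=e_i-e_{i-1}$.

Let $K_1\subset K_\Theta$ be the maximal compact subgroup of the connected Levi subgroup with simple roots $\beta_1,\dots,\beta_d$, and let $K_1'=K_1\cap K'$. The submanifold $Y=K_1/K_1'$ of $Z$ is $\K\PP^d$. The group $K_1$ preserves $\jj=\bigoplus_{0\leq i\leq j\leq d}\g_{-e_i-e_j}$, and $K_1'$ preserves each of the summands
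\[\jj_0=\bigoplus_{i\leq j<d}\g_{-e_i-e_j},\qquad \jj_1=\bigoplus_{i<d}\g_{-e_i-e_d},\qquad \jj_2=\g_{-2e_d}.\]
The line $\jj_2$ is conjugate to $\g_{-\alpha}$ under $L_\Theta^\circ$. So it meets $c_\alpha^\opp$ in a half-line, and $K_1'$ fixes it pointwise. Bracketing with a non-zero vector of $\jj_2$ is a $K_1'$-equivariant isomorphism $\bigoplus_{i<d}\g_{e_d-e_i}\to\jj_1$. The involution $\tau$ identifies its source with the tangent space of $Y$ at the base point. Thus, setting $\eta=K_1\times_{K_1'}\jj_0$,
\begin{equation}\label{eq:eta}
\eta\oplus TY\oplus\R\quad\text{is trivial.}
\end{equation}

\emph{Type $F_4$.} Number the diagram so that $\alpha=\alpha_2$, $\beta_1=\alpha_3$ and $\beta_2=\alpha_4$. Then $d=2$, and $\Theta'$ is $\{\alpha_1,\alpha_4\}$ or $\{\alpha_4\}$. In the first case $\nu^\perp|_Y=\eta$. By \eqref{eq:eta}, $\nu|_Y$ is stably isomorphic to $TY$, and Lemma~\ref{lem:proj} applies. In the second case,
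\[\uu_\Theta^\opp\cap\mathfrak l_{\Theta'}=\jj_0\oplus[\g_{-\alpha_1},\jj_0]\oplus\g_{-\alpha_1}\oplus\g_{-\alpha_1-2\alpha_2-2\alpha_3}.\]
The group $K_\Theta$ fixes $\g_{-\alpha_1}$ pointwise, so the second summand is equivariantly isomorphic to $\jj_0$. Hence $\nu^\perp|_Y\cong\eta\oplus\eta\oplus\R\oplus\lambda$ for a line bundle $\lambda$, and
\[\mathrm w(\nu|_Y)\,\mathrm w(\lambda)=\mathrm w(TY)^2=(1+x)^6=1+x^2.\]
Since $x^2$ is non-zero and has degree at least $2$, we get $\mathrm w(\nu|_Y)\neq1$.

\emph{Type $C_n$.} Here $\nu^\perp|_Y=\eta$, so again $\nu|_Y$ is stably isomorphic to $TY$. By Lemma~\ref{lem:proj}, only the case $\g=\mathfrak{sp}_{2n}(\R)$, $d\in\{3,7\}$ remains. Then $Z$ is a variety of flags in a Lagrangian subspace $\R^n$, whose largest member $\mathcal E$ has dimension $k=n-d$. Let $\mathcal Q=\R^n/\mathcal E$. The space $\uu_\Theta^\opp$ consists of the quadratic forms on $\R^n$, and those fixing a flag are the forms with $\mathcal E$ in their kernel. So $\nu^\perp\cong\operatorname{Sym}^2\mathcal Q$. The splitting principle gives, for $d\in\{3,7\}$,
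\begin{align*}
\mathrm w_2(\operatorname{Sym}^2\mathcal Q)&=\tbinom{d-1}2\mathrm w_1(\mathcal Q)^2+(d-2)\mathrm w_2(\mathcal Q)\\
&=\mathrm w_1(\mathcal Q)^2+\mathrm w_2(\mathcal Q)=\mathrm w_2(\mathcal E).
\end{align*}
If $k\geq2$, this class is non-zero on the Grassmannian of $k$-planes. It stays non-zero on $Z$, because the pull-back to a flag bundle is injective modulo $2$. So $\mathrm w(\nu)\neq1$.

If $k=1$, then $n\in\{4,8\}$, $\F_{\Theta'}=\R\PP^{2n-1}$, and $Z=Y=\R\PP^{n-1}$ is parallelizable. So $\nu$ is stably trivial. Its rank is $n>\dim Z$, so it is trivial.
\end{proof}

Propositions~\ref{prop:trivial} and~\ref{prop:twisted} give $(4)\Rightarrow(1)$. Lemma~\ref{lem:spherical} and Proposition~\ref{prop:twisted} give $(3)\Rightarrow(4)$. This proves Theorem~\ref{thm:twist}.

\section{Parametrizing the strata}

We now work in $\F=\F_\Delta$, and set $R_{v,w}^{>0}=R_{v,w}\cap\F^{\geq0}$. Fix a reduced word $w=s_1\cdots s_l$, with $s_k=s_{\gamma_k}$.

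\begin{definition}
A \emph{subexpression} is a sequence $\mathbf v=(v_0,\dots,v_l)$ with $v_0=e$ and $v_k\in\{v_{k-1},v_{k-1}s_k\}$. It is \emph{$\Theta$-admissible} if
\[v_{k-1}s_k<v_{k-1}\quad\Longrightarrow\quad\gamma_k\notin\Theta\ \text{ and }\ v_k=v_{k-1}s_k.\]
In that case we put $\Gamma_{\mathbf v}=\Gamma_1\times\dots\times\Gamma_l$, where
\[\Gamma_k=\begin{cases}
\{\dot s_k\}&\text{if }v_k>v_{k-1},\\
y_{\gamma_k}(\R_{>0})&\text{if }v_k=v_{k-1}\text{ and }\gamma_k\in\Theta,\\
\exp(\g_{-\gamma_k}\sm\{0\})&\text{if }v_k=v_{k-1}\text{ and }\gamma_k\notin\Theta,\\
\exp(\g_{\gamma_k})\,\dot s_k^{-1}&\text{if }v_k<v_{k-1}.
\end{cases}\]
\end{definition}

\begin{theorem}\label{thm:param}
For each $\Theta$-admissible $\mathbf v$, the map
\[\Gamma_{\mathbf v}\to\F,\qquad(g_1,\dots,g_l)\mapsto g_1\cdots g_l\cdot b\]
is a smooth embedding. The set $R_{v,w}^{>0}$ is the disjoint union of the images of these maps, over the $\Theta$-admissible subexpressions with $v_l=v$.
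\end{theorem}

For $\Theta=\Delta$ this is \cite[Theorem~11.3]{MR}. The key step is to determine how a panel meets $\F^{\geq0}$.

\subsection{Moving into the open cells}

\begin{lemma}\label{lem:move}
Let $v,w\in W$. There are elements $y_\epsilon\in G_\Theta^{\geq0}\cap B^-$ and $z_\epsilon\in G_\Theta^{\geq0}\cap B$, for $\epsilon>0$, which tend to the identity as $\epsilon\to0$ and satisfy $y_\epsilon C_w\subset C_{w_0}$ and $z_\epsilon C^v\subset C^e$. Hence $g_\epsilon=z_\epsilon y_\epsilon$ satisfies
\[g_\epsilon C_w\subset C_{w_0}\subset\T,\qquad g_\epsilon C^v\subset C^e\subset\T'.\]
\end{lemma}

\begin{proof}
Let $y_\epsilon$ be the product of the $y_\gamma(\epsilon)$ along a reduced word of $u=w_0w^{-1}$. Since $y_\gamma(\epsilon)\in B\dot s_\gamma B$, we have $y_\epsilon\in B\dot uB$. As $\ell(u)+\ell(w)=\ell(w_0)$, it maps $C_w$ into $C_{w_0}$. The element $z_\epsilon$ is obtained by symmetry. The last assertion holds because $z_\epsilon$ preserves $C_{w_0}$ and $y_\epsilon$ preserves $C^v$.
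\end{proof}

\begin{proposition}\label{prop:comp}
$R_{v,w}^{>0}$ is a union of connected components of $R_{v,w}$.
\end{proposition}

\begin{proof}
Let $C$ be a component of $R_{v,w}$ that meets $\F^{\geq0}$. The connected set $g_\epsilon C$ lies in $\T\cap\T'$ and meets $\F^{\geq0}$. By $(*)$ it lies in $\F^{>0}$. Letting $\epsilon\to0$ gives $C\subset\F^{\geq0}$.
\end{proof}

\subsection{Non-negative parts of panels}
For $\gamma\in\Theta$, the $\gamma$-panels are circles. They project to the photons of $\F_\Theta$ studied in \cite{BGLPW}.

\begin{proposition}\label{prop:panel}
Let $\Phi$ be a $\gamma$-panel such that $I=\Phi\cap\F^{\geq0}$ is non-empty.
\begin{enumerate}
\item If $\gamma\in J$, then $I=\Phi$.
\item If $\gamma\in\Theta$ and $\Phi_+=\Phi_-$, then $I$ is this single point.
\item If $\gamma\in\Theta$ and $\Phi_+\neq\Phi_-$, then $I$ is one of the two closed arcs with endpoints $\Phi_+$ and $\Phi_-$.
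\end{enumerate}
In particular, $\Phi_+$ and $\Phi_-$ are always non-negative.
\end{proposition}

\begin{proof}
If $\gamma\in J$, then $\Phi$ lies in a fibre of $\pi_\Theta$, which gives (1). Let now $\gamma\in\Theta$.

First, $I\neq\Phi$. Indeed $\kappa^{-1}\F^{\geq0}\subset\T'$ by (D3). On the other hand, the panel $\kappa^{-1}\Phi$ meets two cells $C^v$ and $C^{vs_\gamma}$, and $v$, $vs_\gamma$ cannot both lie in $W_J$.

Next let $x\in I$ with $x\neq\Phi_+$, say $x\in R_{v,w}$, and take $g_\epsilon$ as in Lemma~\ref{lem:move}. By \eqref{eq:gates} we have $\Phi\sm\{\Phi_+\}\subset C_w$, so $g_\epsilon$ maps this set into $\T$. The panel $g_\epsilon\Phi$ contains the point $g_\epsilon x$ of $C^e$, so all its points but one lie in $C^e\subset\T'$. There are two half-open arcs from $x$ (included) to $\Phi_+$ (excluded), and $g_\epsilon$ maps at least one of them into $\T\cap\T'$. By $(*)$, it maps that arc into $\F^{>0}$. Let $\epsilon\to0$ along a sequence for which the arc is the same. We find that $I$ contains a closed arc joining $x$ to $\Phi_+$.

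Thus $I$ is connected and contains $\Phi_+$. By symmetry it contains $\Phi_-$. Finally, $\Phi\sm\{\Phi_+,\Phi_-\}$ lies in a single $R_{v,w}$ by \eqref{eq:gates}. By Proposition~\ref{prop:comp}, each of its components is contained in $I$ or disjoint from $I$. Together with $I\neq\Phi$, this gives (2) and (3).
\end{proof}

Since $x_{k-1}=(\Phi_k)_+$ in a gallery, we obtain:

\begin{corollary}\label{cor:gallery}
Every point in the gallery of a non-negative point is non-negative.
\end{corollary}

It remains to decide which of the two arcs occurs in (3).

\begin{lemma}\label{lem:sign}
Let $\gamma\in\Theta$ and $g\in U^-\dot v$, where $vs_\gamma>v$. Let $\Phi$ be the $\gamma$-panel of $gb$, and suppose that $gb$ is non-negative and equal to $\Phi_+$. Then
\[\Phi\cap\F^{\geq0}=\{gb\}\sqcup g\,y_\gamma(\R_{>0})\,b\sqcup\{g\dot s_\gamma b\}.\]
\end{lemma}

\begin{proof}
We first show, by induction on $\ell(v)$, that
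\begin{equation}\label{eq:sign}
\dot v\,y_\gamma(t)\,b\in\F^{\geq0}\qquad\text{whenever $vs_\gamma>v$ and $t\geq0$.}
\end{equation}
This is clear for $v=e$. Otherwise write $v=s_\delta v'$ with $\delta\in\Delta$ and $v'<v$. Then $v's_\gamma>v'$, so $x=\dot v'y_\gamma(t)b$ is non-negative. If $\delta\in J$, then $\dot s_\delta\in L_\Theta^\circ$ and we are done.

Suppose $\delta\in\Theta$. The root $v'^{-1}\delta$ is positive and differs from $\gamma$. Its root group lies in $U_{\Delta\sm\{\gamma\}}$, which acts trivially on the $\gamma$-panel of $b$. So $x_\delta(\rho)$ fixes $x$ for every $\rho$. Let $\delta^\vee\colon\R_{>0}\to A$ be the coroot. A computation in $\mathrm{SL}_2(\R)$ gives
\[y_\delta(\rho)\,\delta^\vee(\rho^{-1})=x_\delta(\rho^{-1})\,\dot s_\delta\,x_\delta(\rho)\qquad(\rho>0).\]
The left-hand side lies in $G_\Theta^{\geq0}$. Hence $x_\delta(\rho^{-1})\dot s_\delta x$ is non-negative, and letting $\rho\to\infty$ proves \eqref{eq:sign}.

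Now write $g=u\dot v$. We have $\Phi_-=g\dot s_\gamma b\neq\Phi_+$. By Proposition~\ref{prop:panel}, exactly one of the arcs $g\,y_\gamma(\pm\R_{>0})\,b$ is non-negative. Suppose it is the one with the minus sign. The group $A$ preserves $\F^{\geq0}$ and the arc $\dot v\,y_\gamma(\R_{<0})\,b$. So $aua^{-1}\dot v\,y_\gamma(\R_{<0})\,b$ is non-negative for all $a\in A$. Letting $aua^{-1}$ tend to the identity shows that $\dot v\,y_\gamma(\R_{<0})\,b$ is non-negative. With \eqref{eq:sign}, the whole $\gamma$-panel of $\dot vb$ is then non-negative. This contradicts Proposition~\ref{prop:panel}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:param}}
For $x\in C_w$ with gallery $(x_k)$, define $v_k$ by $x_k\in C^{v_k}$. By \eqref{eq:gates}, this is a subexpression. By Corollary~\ref{cor:gallery}, the non-negative points of $C_w$ correspond bijectively to the galleries consisting of non-negative points. We build these one step at a time.

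Suppose that $x_{k-1}=gb$ is non-negative, with $g=g_1\cdots g_{k-1}\in U^-\dot v_{k-1}$. Let $\Phi$ be its $\gamma_k$-panel. The possible next points are the non-negative points of $\Phi\sm\{x_{k-1}\}$, and $x_{k-1}=\Phi_+$.

If $v_{k-1}s_k<v_{k-1}$, then also $x_{k-1}=\Phi_-$. For $\gamma_k\in\Theta$ there is no possible next point, by Proposition~\ref{prop:panel}(2). For $\gamma_k\in J$, the possible points are all the $gg_kb$ with $g_k\in\exp(\g_{\gamma_k})\dot s_k^{-1}$, and they have $v_k=v_{k-1}s_k$.

If $v_{k-1}s_k>v_{k-1}$, then $\Phi_-=g\dot s_kb$ is a possible next point, with $v_k=v_{k-1}s_k$. All the others have $v_k=v_{k-1}$. They are the $gg_kb$ with $g_k\in\exp(\g_{-\gamma_k}\sm\{0\})$ if $\gamma_k\in J$. They are the $gg_kb$ with $g_k\in y_{\gamma_k}(\R_{>0})$ if $\gamma_k\in\Theta$, by Lemma~\ref{lem:sign}.

In each case $gg_k\in U^-\dot v_k$, because $v_{k-1}s_k>v_{k-1}$ exactly when the root $v_{k-1}\gamma_k$ is positive. So the induction continues. By \eqref{eq:panel}, $g_k$ is determined smoothly by $g$ and $x_k$, so the maps are embeddings. \qed

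\begin{corollary}\label{cor:nonempty}
$R_{v,w}^{>0}$ is non-empty if and only if $v\leq w$. It is then connected if $G$ is not split or if $\Theta=\Delta$.
\end{corollary}

\begin{proof}
Subexpressions end at elements $v\leq w$. Conversely, for $v\leq w$ there is a unique subexpression $\mathbf v_+$ ending at $v$ with $v_{k-1}s_k>v_{k-1}$ for all $k$ \cite[Lemma~3.5]{MR}. It is $\Theta$-admissible. For any $\Theta$-admissible $\mathbf v$ ending at $v$,
\[\dim\Gamma_{\mathbf v}=d(w)-d(v)-\sum_{k\,:\,v_k<v_{k-1}}\dim\g_{\gamma_k}.\]
By Proposition~\ref{prop:comp}, $R_{v,w}^{>0}$ is a manifold of dimension $d(w)-d(v)$. So the image of $\Gamma_{\mathbf v_+}$ is dense in it. Under the stated hypothesis $m\geq2$ or $J=\emptyset$, so $\Gamma_{\mathbf v_+}$ is connected.
\end{proof}

Over an affine chart, the pieces assemble into cells.

\begin{proposition}\label{prop:cell}
Let $N_w=C_w\cap\T'\cap\F^{\geq0}$. Put $\Gamma'_k=y_{\gamma_k}(\R_{>0})$ if $\gamma_k\in\Theta$, and $\Gamma'_k=\exp(\g_{\gamma_k})\dot s_k^{-1}$ if $\gamma_k\in J$. Then $(g_k)\mapsto g_1\cdots g_l\cdot b$ is a homeomorphism from $\prod_k\Gamma'_k\cong\R^{d(w)}$ onto $N_w$.
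\end{proposition}

\begin{proof}
A braid relation between a letter of $\Theta$ and a letter of $J$ has even length. So the number of letters from $\Theta$ in a reduced word of $v$ depends only on $v$. This number vanishes exactly on $W_J$, and it cannot decrease along a $\Theta$-admissible subexpression. Hence the points of $N_w$ correspond to the galleries contained in $\T'\cap\F^{\geq0}$.

Suppose inductively that $x_{k-1}=gb$ with $g\in G_\Theta^{\geq0}\cap P_\Theta^\opp$, and let $\Phi$ be its $\gamma_k$-panel. If $\gamma_k\in J$, then $\Phi\subset\T'\cap\F^{\geq0}$ and $\Phi\sm\{gb\}=g\Gamma'_kb$. If $\gamma_k\in\Theta$, the only point of $\Phi$ outside $\T'$ is $g\dot s_kb$, which is therefore $\Phi_-$. The arc $g\Gamma'_kb$ is non-negative and joins $\Phi_+$ to $\Phi_-$. By Proposition~\ref{prop:panel}, it is the set of all possible next points. In both cases $\Gamma'_k\subset G_\Theta^{\geq0}\cap P_\Theta^\opp$, so the induction continues.
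\end{proof}

\section{Closure relations}

\subsection{The product structure}
Fix $u\in W$. The open dense set $\mathcal O_u=\dot uC^e$ is a simply transitive orbit of $U_u=\dot uU^-\dot u^{-1}$. With $U_u^\pm=U_u\cap U^\pm$, we have $C_u=U_u^+\dot ub$ and $C^u=U_u^-\dot ub$. Each $n\in U_u$ factors uniquely as $n=n_-n_+=n'_+n'_-$, with $n_\pm,n'_\pm\in U_u^\pm$. For $x=n\dot ub$, set
\[\sigma(x)=(x_+,x_-)=(n_+\dot ub,\ n'_-\dot ub).\]
This is the product chart of Kazhdan and Lusztig \cite{KL}. It is a diffeomorphism $\mathcal O_u\to C_u\times C^u$: given $n_+$ and $n'_-$, one recovers $n'_+$ and $n_-$ from the factorization $n'_-n_+^{-1}=(n'_+)^{-1}n_-$. By construction,
\begin{equation}\label{eq:orbits}
x\in U^-x_+,\qquad x\in U^+x_-.
\end{equation}
Moreover $\sigma(x)=(x,\dot ub)$ for $x\in C_u$, and $\sigma(x)=(\dot ub,x)$ for $x\in C^u$. Fix $H_0$ in the open positive Weyl chamber. As $t\to+\infty$, the element $\exp(tH_0)$ contracts $C^u$ to $\dot ub$, and $\exp(-tH_0)$ contracts $C_u$ to $\dot ub$.

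In the split case with $\Theta=\Delta$, the next statement is due to Bao and He \cite{BH}; see also \cite{GKL22}.

\begin{proposition}\label{prop:product}
For all $v,w\in W$, the map $\sigma$ restricts to a homeomorphism
\[\mathcal O_u\cap R_{v,w}^{>0}\longrightarrow R_{v,u}^{>0}\times R_{u,w}^{>0}.\]
\end{proposition}

\begin{proof}
By \eqref{eq:orbits}, $\sigma$ maps $\mathcal O_u\cap\T\cap\T'$ onto $(C_u\cap\T')\times(C^u\cap\T)$. Let $N^u=C^u\cap\T\cap\F^{\geq0}$. We claim that
\begin{equation}\label{eq:prod}
\sigma(\mathcal O_u\cap\F^{>0})=N_u\times N^u.
\end{equation}
Let $x\in\mathcal O_u\cap\F^{>0}$. The path $t\mapsto\sigma^{-1}(x_+,\exp(tH_0)x_-)$ stays in $\T\cap\T'$, hence in $\F^{>0}$ by $(*)$. It converges to $x_+$, so $x_+\in N_u$. Likewise $x_-\in N^u$. This gives one inclusion in \eqref{eq:prod}.

By Proposition~\ref{prop:cell} and symmetry, $N_u$ and $N^u$ are connected. So $\sigma^{-1}(N_u\times N^u)$ is a connected subset of $\T\cap\T'$. It contains $\mathcal O_u\cap\F^{>0}$, which is non-empty as $\mathcal O_u$ is dense. Now $(*)$ gives the other inclusion.

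If $x\in C_u\cap\F^{\geq0}$, then the points $z_\epsilon x$ given by Lemma~\ref{lem:move} lie in $N_u$ and tend to $x$. So the closure of $N_u$ in $C_u$ is $C_u\cap\F^{\geq0}$. The same holds for $N^u$ in $C^u$. Taking closures in \eqref{eq:prod}, we obtain
\[\sigma(\mathcal O_u\cap\F^{\geq0})=(C_u\cap\F^{\geq0})\times(C^u\cap\F^{\geq0}).\]
The proposition follows from this equality and \eqref{eq:orbits}.
\end{proof}

\begin{corollary}\label{cor:closure}
For $v\leq w$, the closure of $R_{v,w}^{>0}$ is the union of the $R_{v',w'}^{>0}$ with $v\leq v'\leq w'\leq w$.
\end{corollary}

\begin{proof}
The closure lies in this union, by the closure relations of Bruhat cells. Conversely, let $v\leq u\leq w$. The set $R_{u,w}^{>0}$ is non-empty and $A$-invariant, so its closure contains $\dot ub$. By Proposition~\ref{prop:product}, the closure of $R_{v,w}^{>0}$ contains $\sigma^{-1}(R_{v,u}^{>0}\times\{\dot ub\})=R_{v,u}^{>0}$. In the same way it contains $R_{u,w}^{>0}$. Applying these two inclusions in turn gives
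\[R_{v',w'}^{>0}\subset\overline{R_{v,w'}^{>0}}\subset\overline{R_{v,w}^{>0}}.\qedhere\]
\end{proof}

\subsection{Partial flag varieties}

\begin{proof}[Proof of Theorem~\ref{thm:strat}]
Write $\pi=\pi_{\Theta'}$ and $W'=W_{\Delta\sm\Theta'}$. The cells $C_w$, for $w\in W^{\Theta'}$, are mapped diffeomorphically by $\pi$ onto the Schubert cells of $\F_{\Theta'}$, and these partition $\F_{\Theta'}$.

(1) Let $x\in C_{wz}$ be non-negative, with $w\in W^{\Theta'}$ and $z\in W'$. Concatenate reduced words of $w$ and $z$. The corresponding gallery of $x$ passes through the unique point of $C_w$ above $\pi(x)$, and this point is non-negative by Corollary~\ref{cor:gallery}. Hence $S_{v,w}=\pi(R_{v,w}^{>0})$, and these sets partition $\F_{\Theta'}^{\geq0}$. The other assertions follow from Proposition~\ref{prop:comp} and Corollary~\ref{cor:nonempty}.

(2) Let $x'\in R_{v',w'}^{>0}$ with $w'\in W^{\Theta'}$. As $\F$ is compact, Corollary~\ref{cor:closure} shows that $\pi(x')\in\overline{S_{v,w}}$ if and only if there is a point
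\[x\in R_{v'',w''}^{>0}\quad\text{with}\quad\pi(x)=\pi(x'),\quad v\leq v'',\quad w''\leq w.\]

Suppose that such an $x$ exists. Then $w''=w'z_1$ with $z_1\in W'$, and the gallery of $x$ passes through $x'$. By \eqref{eq:gates}, $v''=v'z$, where $z$ is the product of a subword of a reduced word of $z_1$. Thus $v\leq v'z$ and $w'z\leq w'z_1\leq w$.

Conversely, suppose that $z\in W'$ satisfies $v\leq v'z$ and $w'z\leq w$. Choose a reduced word of $z$. Starting from $x'$, for each letter $s_\gamma$ in turn, replace the current point by the point $\Phi_-$ of its $\gamma$-panel. This does not change the image under $\pi$, and it preserves non-negativity by Proposition~\ref{prop:panel}. Let $x\in R_{v'',w''}^{>0}$ be the final point.

Each step replaces the index $u$ of the opposite cell by $\max(u,us_\gamma)$. By the lifting property of the Bruhat order, $v''\geq v'z\geq v$. Each step multiplies the index of the Schubert cell by $e$ or by $s_\gamma$. So $w''\leq w'z\leq w$, and $x$ is as required.
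\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cells}]
(1) By Theorem~\ref{thm:param}, $S_{v,w}\cong R_{v,w}^{>0}$ is partitioned into the sets $\Gamma_{\mathbf v}$. Each is a product of copies of $\R_{>0}$, $\R^m$ and $\R^m\sm\{0\}$. The last of these is the disjoint union of $2m$ cells, according to the position and the sign of the first non-zero coordinate.

(2) By (D1) and (D2), the map $u\mapsto u\cdot p$ is a homeomorphism from $U_\Theta^{\opp\geq0}$ onto $\overline D\cap(U_\Theta^\opp\cdot p)$. It maps $U_\Theta^{\opp\geq0}\cap B\dot wP_\Theta$ onto $\pi_\Theta(N_w)$, which is a cell of dimension $d(w)$ by Proposition~\ref{prop:cell}. The set $N_w$ contains $R_{e,w}^{>0}$. By Corollary~\ref{cor:closure}, its closure therefore contains $N_{w'}$ for every $w'\leq w$. No other cell meets the closure of $\pi_\Theta(N_w)$, by the closure relations of Schubert cells in $\F_\Theta$.
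\end{proof}

\end{document}
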